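\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\epsilon}{\varepsilon}

\title[Expansive flows on closed manifolds]{Every closed manifold of
dimension at least four carries an expansive flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Komuro expansiveness, Lorenz-like attracting sets, handle
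decompositions, convex integration}
\subjclass[2020]{Primary: 37C10. Secondary: 37B05, 37D30, 57R65.}

\begin{document}

\begin{abstract}
We prove that every closed connected manifold of dimension at least
four carries a $C^\infty$ flow which is expansive in the sense of
Komuro. No condition on the Euler characteristic, the fundamental group
or the orientability is needed. We first realize every compact
connected manifold with nonempty connected boundary, in these
dimensions, as the trapping region of a Lorenz-like attracting set with
a one-dimensional stable foliation. We then glue an attracting region
to a repelling one. The pairs of orbits that fail to separate are
removed by stopping one orbit of each pair at one of finitely many new
equilibria.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flow is expansive when two orbits cannot stay close forever, even
after a change of clock, unless they are the same orbit. Bowen and
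Walters \cite{BW} introduced the notion in order to isolate a
topological feature of hyperbolic flows. Their definition rules out
equilibria on a connected manifold, and in low dimension it restricts
the topology severely. On a closed three-manifold such a flow has
singular stable and unstable foliations, by Inaba and Matsumoto
\cite{IM} and Paternain \cite{Pat}, and the fundamental group grows
exponentially \cite{Pat}.

Komuro \cite{Kom} weakened the definition so as to include the
geometric Lorenz attractor. His notion is the one used in this paper.
It holds for singular-hyperbolic attractors in dimension three
\cite{APPV}, for sectional-hyperbolic attracting sets under a
dissipativity hypothesis \cite{AC}, and for multi-singular hyperbolic
sets \cite{PYYZ}. These results concern invariant subsets of the phase
space.

It is a different problem to decide which closed manifolds carry a flow
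that is expansive \emph{on the whole manifold}. Artigue solved it for
surfaces \cite{Ar13}, where the sphere, the torus and three
non-orientable surfaces are the exceptions. He also found an expansive
flow on the three-sphere \cite{Ar15}. In higher dimensions, the examples
that we know from the literature are non-singular flows on special
manifolds, such as Anosov flows, quasi-Anosov flows and suspensions,
possibly stopped at finitely many points.

Here we solve the problem in every dimension $n\ge4$: \emph{all closed
connected $n$-manifolds carry smooth expansive flows}.

As in the quasi-Anosov example of Franks and Robinson \cite{FR}, the
flow runs from a repelling set to an attracting set. There are two
difficulties. The first is that these sets have to carry the topology of
an arbitrary manifold. We build them one handle at a time, from a block
that combines a multidimensional Lorenz equilibrium, as in Bonatti,
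Pumari\~no and Viana \cite{BPV}, with the immersed punctured torus of
Kirby's torus trick \cite{Kir}. The handles are put in position by a
form of Gromov's convex integration \cite{Gro}.

The second difficulty is that the stable foliation of the attracting set
is tangent somewhere to the unstable foliation of the repelling set.
Near a tangency there are distinct orbits that are close in the past and
in the future. Artigue met such tangencies when he glued a Lorenz
attractor to a Lorenz repeller \cite{Ar17}, and he obtained the weaker
property of continuum-wise expansiveness. We keep the tangencies. We
show that the offending pairs form a surface, and we select one orbit
from each pair so that the selected orbits fill finitely many discs.
Each disc is then collapsed to a new equilibrium. One orbit of the pair
now stops, while the other goes on.

\section{Statement of the results}

Manifolds and vector fields are of class $C^\infty$. We write $\phi_t$
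for the flow of a vector field $X$, and $d(\cdot,\cdot)$ for a Riemannian
distance.

\subsection{Expansive flows on closed manifolds}

\begin{definition}[Komuro]
A flow on a closed manifold $M$ is \emph{expansive} if for each
$\epsilon>0$ there is $\delta>0$ with the following property. If
$p,p'\in M$ and an increasing homeomorphism $h:\RR\to\RR$ satisfy
\begin{equation}\label{eq:close}
 d(\phi_tp,\phi_{h(t)}p')\le\delta\qquad\text{for all }t\in\RR,
\end{equation}
then $\phi_{h(t_0)}p'\in\phi_{[t_0-\epsilon,t_0+\epsilon]}(p)$ for some
$t_0\in\RR$.
\end{definition}

\begin{maintheorem}\label{thm:A}
Every closed connected manifold of dimension $n\ge4$ carries a
$C^\infty$ vector field whose flow is expansive.
\end{maintheorem}

In particular this holds for all spheres $S^n$ with $n\ge4$. It also
follows that every finitely presented group is the fundamental group of
a closed four-manifold with an expansive flow.

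\subsection{Ruled basins}

The flows are assembled from two pieces of the following kind.

\begin{definition}\label{def:ruled}
A \emph{ruled basin} is a compact manifold $W$ of dimension $n\ge3$ with
boundary, together with a vector field $X$ pointing strictly inward
along $\partial W$ and a smooth oriented line field $E$ invariant under
$D\phi_t$, subject to two conditions.
\begin{itemize}
\item[(R1)] There are finitely many equilibria. Around each of them
there are coordinates in which $E=\RR\partial_z$ and $X$ has one of the
forms
\begin{align}
 X&=-x\,\partial_x+2y\cdot\partial_y-3z\,\partial_z,
 &&(x,y,z)\in\RR\times\RR^{n-2}\times\RR,\label{eq:lorenz}\\
 X&=2y\cdot\partial_y-3z\,\partial_z,
 &&(y,z)\in\RR^{n-1}\times\RR.\label{eq:source}
\end{align}
\item[(R2)] For every ergodic invariant probability measure not
concentrated at an equilibrium, the Lyapunov exponent along $E$ is
negative, and the quotient bundle $Q=TW/E$ has one zero exponent and
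$n-2$ positive ones.
\end{itemize}
Its \emph{attracting set} is $\Lambda=\bigcap_{t\ge0}\phi_t(W)$.
\end{definition}

This is a variant of sectional hyperbolicity \cite{MM} with
one-dimensional stable direction, in which a smooth invariant line field
takes the place of domination.

\begin{maintheorem}\label{thm:B}
Every compact connected manifold of dimension $n\ge4$ with nonempty
connected boundary admits the structure of a ruled basin.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $W_1,W_2$ be ruled basins of dimension $n\ge4$, and let
$g:\partial W_2\to\partial W_1$ be a diffeomorphism. Then the closed
manifold $W_1\cup_gW_2$ carries a $C^\infty$ expansive flow.
\end{maintheorem}

Theorem~\ref{thm:A} follows by taking for $W_2$ a closed ball in $M$,
and for $W_1$ the closure of its complement.

\begin{remark}
The hypothesis $n\ge4$ is used in both Theorems~\ref{thm:B}
and~\ref{thm:C}, and we make no claim about three-manifolds. Our flows
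have wandering orbits. The equilibria added in the proof of
Theorem~\ref{thm:C} are flat zeros of the vector field, and we do not
claim that expansiveness survives perturbations.
\end{remark}

\begin{question}
Which closed manifolds carry an expansive flow that is transitive, or
whose equilibria are all hyperbolic?
\end{question}

\subsection{Organization of the text}

In Section~\ref{sec:prelim} we describe the pairs of orbits that stay
close in a ruled basin. Theorem~\ref{thm:C} is proved in
Section~\ref{sec:glue}. Section~\ref{sec:isotopy} contains the results on
isotopies needed for Theorem~\ref{thm:B}, which is proved in
Section~\ref{sec:basins}.

\section{Preliminary results on ruled basins}\label{sec:prelim}

Let $(W,X,E)$ be a ruled basin of dimension $n\ge4$, and let
$N=\partial W$. We attach the collar $N\times(-\infty,0]$, on which the
flow is a translation, and extend $E$ by invariance. The flow is then
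complete, and $N$ is the space of the orbits outside $\Lambda$. We use a
metric that is Euclidean in the charts of (R1). A bar denotes the class
of a vector in $Q$.

\subsection{Uniform rates and the boundary field}

For a continuous subadditive cocycle over a compact space, the uniform
growth rate is the supremum of the growth rates of the ergodic measures
\cite{Sch}. By (R1) and (R2), every ergodic measure has a negative
exponent on $E$, and its two smallest exponents on $Q$ have positive
sum. Hence there are $C,\lambda>0$ such that, on a neighborhood of $W$
and for $t\ge0$,
\begin{equation}\label{eq:rates}
 \|D\phi_t|E\|\le Ce^{-\lambda t},\qquad
 |D\phi_t(\xi\wedge\eta)|\ge C^{-1}e^{\lambda t}|\xi\wedge\eta|
 \quad(\xi,\eta\in Q_p).
\end{equation}

Let $Z$ be the closed invariant set where $X\in E$. Along an orbit in
$Z$, the norm of $X$ decreases exponentially. Such an orbit therefore
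converges to an equilibrium, necessarily along the $z$-axis. If it is
regular, it leaves $W$ in the past. So $Z$ consists of the equilibria
and two orbits for each of them, and $Z\cap\Lambda$ is the set of
equilibria.

The \emph{boundary field} $v$ is the projection to $TN$, along $X$, of a
positive section of $E$. Its zeros are the finitely many points of
$Z\cap N$. Near a zero, the flow identifies $N$ with a section
$\{z=\text{const}\}$ of a chart. Thus, up to a nonvanishing factor, $v$
has one of the forms
\begin{equation}\label{eq:zeros}
 -x\,\partial_x+2y\cdot\partial_y\quad\text{(a \emph{saddle})},
 \qquad y\cdot\partial_y\quad\text{(a \emph{node})}.
\end{equation}

\begin{definition}
Two points of $N$ are \emph{$(v,\epsilon)$-related} if they are the ends
of an orbit arc of $v$ of diameter less than $\epsilon$, possibly
reduced to a point, or if both lie on the $x$-axis of a saddle, within
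distance $\epsilon$ of it.
\end{definition}

\subsection{Orbits that stay close in the future}

We say that $p'$ \emph{$\delta$-follows} $p$ if
$d(\phi_tp,\phi_{h(t)}p')\le\delta$ for all $t\ge0$ and some increasing
homeomorphism $h$ of $[0,\infty)$. We then write $p_t=\phi_tp$ and
$p'_t=\phi_{h(t)}p'$. The next lemma adapts the argument of
\cite{APPV,AC}, in which the distance between stable leaves is expanded
from one cross-section to the next.

Around each equilibrium fix an open box $\{|x|,|y|,|z|<r\}$ whose closure
lies in its chart, the closures being disjoint. Orbits leave the box
through the \emph{exit face} $|y|=r$. Put
$R=\{p\in W:d(p,Z)\ge\rho\}$. If $\rho>0$ is small and $T_0$ is large,
then $R$ contains the exit faces, and also every point of
$\phi_{T_0}(W)$ outside the boxes.

Off $Z$, the plane field $\RR X\oplus E$ is integrable. We call its
leaves \emph{weak leaves}. For $p\in R$ and $p'$ near $p$, let
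$\Delta(p,p')$ be the distance from $p'$ to the local weak leaf of $p$.
For a path $\gamma$ put
\[
 \ell(\gamma)=\int|\bar X\wedge\bar\gamma'|.
\]
Near $R$ this is comparable to the length of $\gamma$ transverse to the
weak leaves. So there are $C_1,r_0>0$ for which (a) below holds, while
(b) follows from \eqref{eq:rates}.
\begin{itemize}
\item[(a)] Every path $\gamma$ from $p\in R$ to $p'$ inside the ball
$B(p,r_0)$ satisfies $\Delta(p,p')\le C_1\ell(\gamma)$. Some path from
$p$ to $p'$ of length at most $C_1d(p,p')$ satisfies
$\ell(\gamma)\le C_1\Delta(p,p')$.
\item[(b)] If $\tilde\gamma(s)=\phi_{\tau(s)}\gamma(s)$ with
$\tau(s)\ge T\ge0$, then
$\ell(\gamma)\le Ce^{-\lambda T}\ell(\tilde\gamma)$.
\end{itemize}

\begin{lemma}\label{le:weak}
For every small $\rho$ there is $\delta>0$ such that $\Delta(p,p')=0$
whenever $p\in R$ and $p'$ $\delta$-follows $p$.
\end{lemma}

\begin{proof}
We choose a large $T\ge T_0$, then a large $T'$, and then $\delta$. It
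suffices to show that either $\Delta(p,p')=0$, or there is $t_1\ge T$
with
\begin{equation}\label{eq:half}
 p_{t_1}\in R\quad\text{and}\quad
 \Delta(p,p')\le\tfrac12\Delta(p_{t_1},p'_{t_1}).
\end{equation}
Indeed $\Delta\le\delta$, so the lemma follows by iteration.

Let $t\le T+T'$, and let $\gamma$ be a path from $p_t$ to $p'_t$ whose
length tends to zero with $\delta$. Then $\phi_{-t}\gamma$ is a short
path from $p$ to $\phi_{-t}p'_t$. The path $s\mapsto\phi_{-s}p'_s$,
$0\le s\le t$, joins $p'$ to that point. It stays near $p$, and it lies
on one orbit, so it can be replaced by a small orbit arc, which has
$\ell=0$. By (a) and (b),
\begin{equation}\label{eq:pull}
 \Delta(p,p')\le C_1Ce^{-\lambda t}\ell(\gamma).
\end{equation}
If $p_{t_1}$ is outside the boxes for some $t_1\in[T,T+T']$, then
\eqref{eq:half} follows from \eqref{eq:pull} and (a).

Otherwise the orbit stays in one box during $[T,T+T']$, so
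$|y(p_T)|\le re^{-2T'}$. The set $\phi_T(R)$ is at a positive distance
$c=c(T)$ from $Z$. Hence, for large $T'$, the box is of type
\eqref{eq:lorenz} and $|x(p_T)|\ge c/2$. Move $p'_T$ a little along its
orbit, to a point $q$ with $x(q)=x(p_T)$.

If $y(p_T)=0$, then the orbit of $q$ never leaves the chart, so $y(q)=0$.
The segment from $p_T$ to $q$ is tangent to $E$, and \eqref{eq:pull}
gives $\Delta(p,p')=0$.

If $y(p_T)\ne0$, let $t_1$ be the time of exit. The orbit of $q$ crosses
$|y|=r$ near $p_{t_1}$. The direction $\theta=y/|y|$ is constant along
orbits, so $\theta(q)$ is $O(\delta)$-close to $\theta(p_T)$. Join $p_T$
to $q$, keeping $x$ fixed, by changing first $\theta$ along a shortest
arc, then $|y|$ monotonically, and then $z$. This path $\gamma$ is
short. Along its image $\tilde\gamma$ on $|y|=r$, the direction $\theta$
runs through the same arc, and then $x$ varies monotonically. On
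$|y|=r$, the pair $(\theta,x)$ parametrizes the local weak leaves.
Therefore $\ell(\tilde\gamma)\le C_2\Delta(p_{t_1},p'_{t_1})$, with $C_2$
independent of $T$. By (b), $\ell(\gamma)\le C\ell(\tilde\gamma)$. Now
\eqref{eq:pull} with $t=T$ gives \eqref{eq:half}.
\end{proof}

\begin{proposition}\label{pr:boundary}
For each $\epsilon>0$ there is $\delta>0$ such that, if $p,p'\in N$ and
$p'$ $\delta$-follows $p$, then $p$ and $p'$ are $(v,\epsilon)$-related.
\end{proposition}

\begin{proof}
Choose $\rho$ much smaller than $\epsilon$. If $p\in R$, apply
Lemma~\ref{le:weak}, since local weak leaves meet $N$ in orbit arcs of
$v$.

Otherwise $p$ and $p'$ are near a zero of $v$, and we use the
coordinates \eqref{eq:zeros}. If $y(p)=0$, the orbit of $p$ converges to
the equilibrium, so $y(p')=0$ as well, and the points are related. If
$y(p)\ne0$, apply Lemma~\ref{le:weak} at the exit face. It shows that,
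once $z$ is forgotten, $p$ and $p'$ lie on one orbit of the linear field
\eqref{eq:zeros}. Each coordinate is monotone on that orbit, so the arc
between them is short.
\end{proof}

\subsection{Expansiveness on the attracting set}

\begin{proposition}\label{pr:lambda}
For each $\epsilon>0$ there is $\delta>0$ such that, if $p\in\Lambda$ and
\eqref{eq:close} holds, then
$\phi_{h(t_1)}p'\in\phi_{[t_1-\epsilon,t_1+\epsilon]}(p)$ for some $t_1$.
\end{proposition}

\begin{proof}
If $p$ is an equilibrium, then $p'=p$ by hyperbolicity. If $p$ is regular
and its orbit stays in one box for all sufficiently negative times, then
both orbits come out of that equilibrium along $\{x=z=0\}$. By
Lemma~\ref{le:weak} they cross the exit face at the same point, and we
are done.

In the remaining case $p_t\in R$ for arbitrarily negative $t$. Fix two
such times $t_0<t_1$. By Lemma~\ref{le:weak} there is
$a=h(t_0)+O(\delta)$ such that an $E$-segment of length $O(\delta)$ joins
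$\phi_ap'$ to $p_{t_0}$. By \eqref{eq:rates},
\begin{equation}\label{eq:sync}
 d(\phi_{a+t-t_0}p',p_t)=O(\delta e^{-\lambda(t-t_0)})\qquad(t\ge t_0).
\end{equation}
There are $r_1,K>0$ such that an orbit arc of diameter at most $r_1$ has
diameter at most $K$ times the distance between its ends. This is clear
in flow boxes, and it holds in the linear charts by monotonicity of the
coordinates. Consider the arc of the orbit of $p'$ between the times
$h(t)$ and $a+t-t_0$. Its ends are $O(\delta)$-close. Its diameter is
continuous in $t$ and is $O(\delta)$ at $t=t_0$, so it remains
$O(\delta)$. At $t=t_1$ the speed is bounded below, so the two times
differ by $O(\delta)$. Letting $t_0\to-\infty$ in \eqref{eq:sync}, we get
$p_{t_1}=\phi_s(p'_{t_1})$ with $s=O(\delta)$.
\end{proof}

\section{Proof of the gluing theorem}\label{sec:glue}

A compact set is \emph{starlike} if, in some chart containing it, it is
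forward invariant under a diagonal linear flow with negative
eigenvalues. A smoothly embedded rectangle is an example.
Theorem~\ref{thm:C} rests on the following statement about two vector
fields.

\begin{theorem}\label{thm:select}
Let $N$ be a closed manifold of dimension $d\ge3$. Let $v_1,v_2$ be
vector fields on $N$ whose zeros are finitely many saddles and nodes.
After replacing $v_2$ by its image under a diffeomorphism isotopic to
the identity, there are $\epsilon_0>0$ and compact starlike sets
$B_1,\dots,B_k\subset N$ such that:
\begin{enumerate}
\item $B_i\cap B_j$ is finite for $i\ne j$;
\item two distinct points of one $B_i$ are neither
$(v_1,\epsilon_0)$-related nor $(v_2,\epsilon_0)$-related;
\item if two distinct points are both $(v_1,\epsilon_0)$-related and
$(v_2,\epsilon_0)$-related, then one of them lies in some $B_i$.
\end{enumerate}
\end{theorem}

We first deduce Theorem~\ref{thm:C}. Theorem~\ref{thm:select} is proved
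in Subsection~\ref{sec:select}.

\subsection{Proof of Theorem~\ref{thm:C}}

Identify both boundaries with $N$ by means of $g$. Let $X_1,X_2$ be the
vector fields of the basins, and $v_1,v_2$ their boundary fields.
Changing $g$ by an isotopy does not change the glued manifold, so we may
assume the conclusion of Theorem~\ref{thm:select}. Write
\[
 M=W_2\cup\bigl(N\times[0,k+1]\bigr)\cup W_1 .
\]
Let $X$ be $-X_2$ on $W_2$, the field $\partial_s$ on the collar, and
$X_1$ on $W_1$. We glue by flow collars, so $X$ is smooth.

\subsubsection{The new equilibria}
The set $\hat B_i=B_i\times\{i\}$ is starlike in $M$. It is therefore the
intersection of a nested sequence of smooth balls, whose boundaries are
transverse to the contracting linear flow. The regions between
consecutive boundaries are products. Sending them onto concentric
shells, we obtain a continuous map $\pi:M\to M$ that collapses each
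$\hat B_i$ to a point $\sigma_i$ and restricts to a diffeomorphism
\[
 M\setminus\textstyle\bigcup_i\hat B_i\longrightarrow
 M\setminus\{\sigma_1,\dots,\sigma_k\}.
\]
This is the usual collapse of a cellular set \cite{Bro}. We take $\pi$
equal to the identity outside the slabs $|s-i|<1/4$.

Let $Y=\chi\,\pi_*X$, where $\chi$ is positive off the points $\sigma_i$
and equals $1$ outside the slabs. If $\chi$ decreases fast enough near
each $\sigma_i$, then $Y$ extends to a $C^\infty$ field vanishing there.
To get such a $\chi$, multiply the members of a partition of unity
subordinate to the shells by small constants.

The regular orbits of $Y$ are the images of the pieces into which the
sets $\hat B_i$ cut the regular orbits of $X$. Near $\hat B_i$ we have
$X=\partial_s$. So a regular orbit of $Y$ that stays near $\sigma_i$ for
all large positive times is a piece ending on $\hat B_i$, and similarly
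for negative times. In particular, no orbit other than $\sigma_i$ stays
near $\sigma_i$ forever.

\subsubsection{Expansiveness}
Consider two orbits of $Y$ satisfying \eqref{eq:close} with $\delta$
small. If one of them is some $\sigma_i$, they coincide. If one lies in
the attracting set of $W_1$ or of $W_2$, we apply
Proposition~\ref{pr:lambda}, reversing time in the second case.

Otherwise the two orbits meet the collar along the images of pieces of
segments $\{p\}\times[0,k+1]$ and $\{p'\}\times[0,k+1]$. The first orbit
crosses some level $s\in\frac12+\ZZ$, near which $\pi$ is the identity
and $Y=\partial_s$. Hence $d(p,p')=O(\delta)$. It suffices to prove that
$p=p'$, since the two points then differ by a time $O(\delta)$ at that
crossing.

If either orbit converges to $\sigma_i$ in the future, so does the other,
and $p,p'\in B_i$. If neither converges to any $\sigma_i$, both enter
$W_1$. After adjusting $h$ by $O(\delta)$,
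Proposition~\ref{pr:boundary} shows that $p$ and $p'$ are
$(v_1,\epsilon_0)$-related. The same alternative holds in the past, with
$v_2$. There are three cases.
\begin{itemize}
\item The orbits run from $W_2$ to $W_1$. Then $p,p'$ are related for
both fields and lie in no $B_i$. By (3), $p=p'$.
\item They run from $W_2$ to some $\sigma_i$, or from some $\sigma_i$ to
$W_1$. Then $p,p'\in B_i$ are related for one of the fields. By (2),
$p=p'$.
\item They run from $\sigma_i$ to $\sigma_j$, with $i<j$. Then $p,p'$ are
close points of $B_i\cap B_j$. By (1), $p=p'$.
\end{itemize}
This proves Theorem~\ref{thm:C}, given Theorem~\ref{thm:select}. \qed

\subsection{Proof of Theorem~\ref{thm:select}}\label{sec:select}

Only the orbits of $v_1$ and $v_2$ matter, so we rescale these fields
freely. A \emph{double pair} is a pair of distinct points joined by a
short arc of $v_1$ and by a short arc of $v_2$. Let $\Gamma$ be the set
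where the two fields are nonzero and parallel.

\subsubsection{Near the zeros}
By an isotopy, separate the zeros of $v_1$ from those of $v_2$. Near a
zero of one field, the other is then regular. By the flow box theorem and
a further isotopy, we can give the regular field any prescribed
nonvanishing germ. We describe our choice at a zero of $v_1$. At a zero
of $v_2$ the roles are exchanged.

\emph{At a node}, $v_1=y\cdot\partial_y$ on $\RR^d$. Let the orbits of
$v_2$ be the curves
\[
 y_1=t,\quad y_2=c_2+t^2,\quad y_3=c_3+t^3,\quad y_j=c_j\ \ (j\ge4).
\]
For $t\ne t'$ put $S=t+t'$ and $P=tt'$. The points with parameters $t,t'$
lie on one ray exactly when $P>0$ and
\[
 (c_2,c_3)=(P,PS),\qquad c_j=0\ \ (j\ge4).
\]
The ray then has slopes $(y_2/y_1,y_3/y_1)=(S,S^2-P)$. We select the point
of the pair nearer to the zero. That is, for a small $t_*>0$ we put
\[
 B^\pm=\{t'(1,S,S^2-P,0,\dots,0):\ 0\le\pm t'\le\pm t\le t_*\}.
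\]
Here $\Gamma$ is the curve $(t,2t^2,3t^3,0,\dots,0)$, $t\ne0$.

\emph{At a saddle}, $v_1=-x\partial_x+2y\cdot\partial_y$ on
$\RR\times\RR^{d-1}$. Let the orbits of $v_2$ be
\[
 x=c_0+t^2,\quad y_1=t,\quad y_2=c_2+t^2,\quad y_j=c_j\ \ (j\ge3).
\]
No such curve meets the $x$-axis twice. Where $y_1\ne0$, an orbit of $v_1$
is determined by the sign of $y_1$, by $y/y_1$ and by $x\sqrt{|y_1|}$. A
double pair therefore has parameters $t=\pm a^2$, $t'=\pm b^2$ of the same
sign, with $a>b>0$. Putting now $S=a^2+b^2$ and $P=ab$, the conditions are
\[
 (c_2,c_0)=(P^2,\,P^2-SP-S^2),\qquad c_j=0\ \ (j\ge3),
\]
and then $(y_2/y_1,\,x\sqrt{|y_1|})=(\pm S,\,-PS\sqrt{S+2P})$. This time
we select the point with the larger $|y_1|$:
\[
 B^\pm=\{(x,y)=(-b(a+b)S,\ \pm a^2,\ a^2S,\ 0,\dots,0):\
 0\le b\le a\le\sqrt{t_*}\}.
\]
Here $\Gamma$ is the curve $(-4t^2,t,2t^2,0,\dots,0)$, $t\ne0$.

We call the sets $B^\pm$ \emph{end pieces}. The following facts are read
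off from the formulas in both models.
\begin{itemize}
\item The end pieces are compact and, by weighted homogeneity, starlike.
The pieces $B^+$ and $B^-$ meet only at the zero, and each meets $\Gamma$
only where $t=t'$.
\item Every double pair with $|t|,|t'|\le t_*$ has a point in
$B^+\cup B^-$.
\item Each local orbit of $v_1$ or $v_2$ meets an end piece at most once,
because away from the zero the invariants of the orbit determine $(S,P)$.
At a saddle, the end pieces meet the $x$-axis only at the zero.
\item Along $\Gamma$, the invariants of either orbit are an immersive
function of $(S,P)$.
\item The section $v_2\bmod v_1$ of $TN/\RR v_1$ is transverse to zero,
and its zero set $\Gamma$ is nowhere tangent to $v_1$.
\end{itemize}
All further perturbations are supported away from the end pieces.

\subsubsection{Along the curve of tangencies}
By Thom's transversality theorem we may assume that the last property
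holds everywhere. Indeed, the jet of the image of a nonzero vector field
under a diffeomorphism can be varied freely. The vanishing of
$v_2\bmod v_1$ together with its derivative along $v_1$ has codimension
$2(d-1)>d$. Thus $\Gamma$ is a finite union of circles and of open arcs
ending at zeros.

Let $\psi_\tau$ be the flow of $v_2$, and let $\pi_j$ be a local
submersion to $\RR^{d-1}$ whose fibers are the orbits of $v_j$. An odd
smooth function of $\tau$ is $\tau$ times a smooth function of $\tau^2$,
so we can write
\[
 \pi_1(\psi_\tau p)-\pi_1(\psi_{-\tau}p)=2\tau F(p,\tau^2).
\]
The map $F(\cdot,0)=D\pi_1(v_2)$ is a submersion along $\Gamma$. Near any
compact part of $\Gamma$, the solutions of $F(p,\eta)=0$ with $\eta\ge0$
small thus form a surface $p=p(\theta,\eta)$, where $\theta\in\Gamma$ and
$p(\theta,0)=\theta$. This surface does not depend on the choice of
$\pi_1$. Since $v_2$ is not tangent to $\Gamma$, the map
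\[
 H(\theta,\tau)=\psi_\tau\bigl(p(\theta,\tau^2)\bigr),\qquad
 |\tau|\le\tau_0,
\]
embeds a strip around that part of $\Gamma$. \emph{The double pairs near
it are exactly the pairs $H(\theta,\tau)$, $H(\theta,-\tau)$ with
$\tau\neq0$.} The orbits through such a pair are recorded by the smooth
maps
\[
 G_j(\theta,\eta)=\pi_j\bigl(H(\theta,\pm\sqrt\eta)\bigr),\qquad j=1,2.
\]

\begin{lemma}\label{le:folds}
After a small perturbation, $G_1$ and $G_2$ are immersions at all points
of $\{\eta=0\}$, with finitely many exceptions when $d=3$. At an
exceptional point one of the maps is an immersion, and the other has a
fold whose critical curve is transverse to $\{\eta=0\}$.
\end{lemma}

\begin{proof}
Near the zeros both maps are immersions, since $(S,P)$ and
$(\theta,\eta)$ are equivalent coordinates there. The conclusion is an
open condition on compact arcs of $\Gamma$, so it suffices to obtain it
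locally.

Take coordinates $(y,t)\in\RR^{d-1}\times\RR$ in which $v_1=\partial_t$
and $\Gamma$ is the $y_1$-axis, with $\theta=y_1$. Write the orbits of
$v_2$ as $y=U(c,t)$, with $U(c,0)=c$. In the variables $(c,t)$,
\[
 F=U_t+\tfrac{\eta}{6}\,\partial_t^3U+\tfrac{\eta^2}{120}\,\partial_t^5U
 +O(\eta^3),\qquad G_2=c,\qquad G_1=U+\tfrac\eta2U_{tt}+O(\eta^2),
\]
where $G_1,G_2$ are evaluated on $F=0$. At $\eta=0$ we have
$\partial_\theta G_j=e_1$. Let $a_j(\theta)\in\RR^{d-1}/\RR e_1$ be the
class of $\partial_\eta G_j(\theta,0)$. Then $G_j$ is an immersion where
$a_j\ne0$, and $a_1-a_2$ is the class of $U_{tt}/2$.

Apply to $v_2$ the diffeomorphism
$(y,t)\mapsto(y+t^2\alpha_2+t^3\alpha_3+t^5\alpha_5,\,t)$, suitably cut
off, with small $\alpha_i\in\RR^{d-1}$. It does not change $\Gamma$. The
vector $\alpha_2$ changes $a_1-a_2$ by its class. The vector $\alpha_3$
adds $\alpha_3$ to $\partial_\eta F$ along $\Gamma$. The differential of
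$F(\cdot,0)$ is an isomorphism from $TN/T\Gamma$ to $\RR^{d-1}$, so this
changes $a_1$ and $a_2$ by one and the same arbitrary vector. By Sard's
theorem we may assume that $a_1$, $a_2$ and the pair $(a_1,a_2)$ are
transverse to zero. For $d\ge4$ there are then no zeros.

For $d=3$, the functions $a_1,a_2$ have simple zeros at different points.
At a zero of $a_j$, the Jacobian $J$ of $G_j$ satisfies
$\partial_\theta J\ne0$, and the kernel of $DG_j$ is spanned by a vector
$\xi=\partial_\eta+\kappa\,\partial_\theta$. The point is a fold if
$\xi J\ne0$ \cite{Whi}. The vector $\alpha_5$ changes
$\partial^2_\eta G_j$ arbitrarily modulo $e_1$, and leaves the first
derivatives along $\eta=0$ unchanged. So it can be chosen to make
$\xi J\neq0$.
\end{proof}

\subsubsection{Selection of one point from each pair}
Over each component of $\Gamma$, consider the half-strip
$0\le\tau\le\tau_0$ that parametrizes double pairs. Discard the pairs
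already represented in end pieces, that is, those with $|t|,|t'|\le t_*$
in a model. Cut the rest along the fold curves of Lemma~\ref{le:folds},
and along at least one additional segment $\theta=\text{const}$. In the
coordinates $(\theta,\tau)$ all these boundary curves are smooth and
transverse to $\tau=0$. So for small $\tau_0$ we obtain finitely many
closed rectangles. A fold is locally injective on each closed side of
its critical curve. Hence $G_1$ and $G_2$ are locally injective on each
rectangle.

Give each rectangle a sign, so that adjacent rectangles have opposite
signs. Near its free end, an end piece lies on one side of $\Gamma$ in the
strip, which gives it a sign too, and we require the adjacent rectangle
to have the opposite one. These requirements can be met after making at
most one more cut on each component of $\Gamma$. To a rectangle $A$ with
sign $\pm$ we associate the embedded rectangle
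$\{H(\theta,\pm\tau):(\theta,\tau)\in A\}$. Let $B_1,\dots,B_k$ be these
sets together with the end pieces.

Adjacent sets lie on opposite sides of $\Gamma$, so they meet only at
cutting points on $\Gamma$. Two end pieces meet at most at a zero. For
small $\tau_0$ there are no other intersections, which proves (1).
Property (2) was checked for end pieces. For the other sets it follows,
for small $\epsilon_0$, from local injectivity and compactness. Finally,
as $\epsilon_0\to0$, the pairs in (3) can accumulate only at the zeros and
on $\Gamma$. There we have listed all of them and selected a point from
each. This proves (3), and Theorem~\ref{thm:select}. \qed

\section{Moving a vector field by an isotopy}\label{sec:isotopy}

In this section $N$ is a manifold of dimension $d\ge3$.

\subsection{Convex integration with diffeomorphisms}

We use the basic lemma of convex integration in the following form; see
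\cite[\S2.4]{Gro} and \cite{Spr}. Let $\mathcal G$ be an open subset of an
affine bundle, and $u$ a section of $\mathcal G$. Let $w$ be a section of
the bundle such that each $w(p)$ lies in the convex hull of the component
of $\mathcal G_p$ containing $u(p)$. Suppose that $u=w$ near a closed set
$A$. Then there is a smooth family of loops
$\gamma(p,r,\cdot):\RR/\ZZ\to\mathcal G_p$, $r\in[0,1]$, such that
\begin{equation}\label{eq:loops}
 \gamma(p,0,s)=u(p),\qquad\int_0^1\gamma(p,1,s)\,ds=w(p),\qquad
 \gamma(p,r,s)=u(p)\ \text{ for $p$ near }A.
\end{equation}

\begin{lemma}\label{le:corr}
Let $K\subset N$ be compact, and let $G\subset TN$ be open and invariant
under multiplication by positive numbers. Let $w$ be a vector field, and
$u$ a section of $G$ near $K$ that equals $w$ near $K\setminus V$, for an
open set $V$. Suppose that there is an open set $\Omega\subset TV$ such
that:
\begin{itemize}
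\item each $\Omega_p$ is a convex cone containing $u(p)$ and $w(p)$;
\item $\Omega_p\cap G_p$ is connected and dense in $\Omega_p$;
\item near each point there is a function $a$ with $da>0$ on $\Omega$.
\end{itemize}
Then there is an isotopy supported in $V$ whose final map $f$ satisfies
$f_*w\in G$ along $K$. Moreover, along $K$, the field $f_*w$ is homotopic
to $u$ through sections of $G$, by a homotopy supported in $V$.
\end{lemma}

\begin{proof}
Cover $K$ by a compact set $A_0$ near which $u=w$, and by compact sets
$A_1,\dots,A_l\subset V$, each lying in a chart that carries a function
$a$ as above. We modify $(w,u)$ inductively, so that $u=w$ near
$A_0\cup\dots\cup A_i$, keeping $w\in\Omega$ and $u\in\Omega\cap G$ over
$V$.

Near $A_i$, rescale $u$ so that $da(u)=da(w)$. Take loops
\eqref{eq:loops} in $\Omega\cap G\cap\{da=da(w)\}$, with
$A=A_0\cup\dots\cup A_{i-1}$. Let $\chi$ be a cutoff equal to $1$ near
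$A_i$. For large $L$ define, in the chart,
\[
 f(p)=p+\frac{\chi(p)}{L\,da(w(p))}\int_0^{La(p)}
 \bigl(\gamma(p,1,s)-w(p)\bigr)\,ds .
\]
The integral is periodic in its upper limit. Hence, writing
$\gamma=\gamma(p,1,La(p))$,
\[
 Df=I+\frac{\chi}{da(w)}\,(\gamma-w)\otimes da+O(1/L).
\]
Since $da(\gamma-w)=0$, we have $\det Df=1+O(1/L)$. A local diffeomorphism
of $\RR^d$ that is the identity off a compact set is a diffeomorphism. So
$f$ is a diffeomorphism, and scaling $\chi$ down to zero gives an isotopy
to the identity.

The new field is $f_*w(f(p))=w+\chi(\gamma-w)+O(1/L)$, which lies in
$\Omega$. As the new value of $u$ at $f(p)$ take
$\gamma(p,\chi_1(p),La(p))$, where the cutoff $\chi_1$ equals $1$ near
$A_i$ and is supported in $\{\chi=1\}$. Near $A_i$ it differs from $f_*w$
by $O(1/L)$, and a small correction makes the two equal there. The
parameter $r$ gives the homotopy between the old and the new $u$.
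\end{proof}

\begin{proposition}\label{pr:slit}
Let $K_0\subset K\subset N$ be compact. Let $\omega$ be a complex valued
$1$-form near $K$, with each $\omega_p:T_pN\to\CC$ onto. Suppose that the
vector field $w$ is homotopic along $K$, through nonvanishing fields and
relative to a neighborhood of $K_0$, to a field $w_1$ with
$\omega(w_1)\notin(-\infty,0]$. Then there is an isotopy, supported near
$K$ and away from $K_0$, whose final map $f$ satisfies
$\omega(f_*w)\notin(-\infty,0]$ on $K$.
\end{proposition}

\begin{proof}
Lift the homotopy to automorphisms of $TN$. This gives surjective forms
$\omega_t$, independent of $t$ near $K_0$, with $\omega_1=\omega$ and
$\omega_0(w)\notin(-\infty,0]$.

\emph{First step: avoiding the kernel.} Choose $0=t_0<\dots<t_l=1$ such
that $\omega_t$ is injective on $(\ker\omega_{t_j})^\perp$ for
$t\in[t_j,t_{j+1}]$. This choice does not depend on $w$. Suppose that
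$\omega_{t_j}(w)\ne0$ on $K$. Let $w^\perp$ be the component of $w$
orthogonal to $\ker\omega_{t_j}$, and put $u=(1-\chi)w+\chi w^\perp$. Here
$\chi=0$ near $K_0$, and $\chi=1$ wherever $\omega_t$ depends on $t$. Then
$\omega_{t_j}(u)=\omega_{t_j}(w)$, and $\omega_t(u)\ne0$ for
$t\in[t_j,t_{j+1}]$.

Apply Lemma~\ref{le:corr} with $G=\{\omega_{t_{j+1}}\ne0\}$, taking for
$\Omega$ a thin convex conical neighborhood of the segment $[u,w]$. That
segment does not contain $0$, and the complement of $G$ has codimension
two, so the hypotheses hold. After $l$ steps we have $\omega(w)\ne0$ on
$K$. The homotopy class of this map into $\CC\setminus\{0\}$, relative to
a neighborhood of $K_0$, has been preserved. So $\omega(w)$ has a
continuous argument $\vartheta:K\to\RR$ with $|\vartheta|<\pi$ near $K_0$.

\emph{Second step: rotating about the kernel.} Choose a smooth
$\tilde\vartheta$ that vanishes near $K_0$ and satisfies
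$|\vartheta-\tilde\vartheta|<\pi$. The conclusion already holds for the
form $e^{-i\tilde\vartheta}\omega$. Write
$\tilde\vartheta=\sum\vartheta_j$, where each $\vartheta_j$ is supported
in an open set over which $\ker\omega$ has a nonvanishing section $e$.
This is possible since $d\ge3$. We multiply the form by the factors
$e^{i\vartheta_j}$ one at a time.

Let $\omega'$ be the next form, and $G=\{\omega'\notin(-\infty,0]\}$. Since
$w\notin\ker\omega$, the segment $[w,e]$ does not contain $0$. Let $\Omega$
be a thin convex conical neighborhood of it. Take a section $e'$ of
$\Omega$ near $e$ with $\omega'(e')>0$. Each $\Omega_p\cap G_p$ is dense in
$\Omega_p$ and star-shaped about $e'(p)$. Interpolating between $e'$ on the
support of $\vartheta_j$ and $w$ away from it gives a section $u$ of $G$.
Lemma~\ref{le:corr} now yields the conclusion for $\omega'$.
\end{proof}

\subsection{Compression and pleating}

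The first consequence is a case of the compression theorem of Rourke and
Sanderson \cite{RS}.

\begin{corollary}\label{co:compress}
Let $K\subset N$ be a compact submanifold of codimension $c\ge2$, with
normal framing $\nu_1,\dots,\nu_c$. Let $v$ be a vector field that is
nonzero on $K$ and equals $\nu_1$ near $\partial K$. Then an isotopy
supported near $K$ and away from $\partial K$ moves the framed submanifold
to one with $\nu_1=v$.
\end{corollary}

\begin{proof}
Define $\omega$ by $\omega(\nu_1)=1$, $\omega(\nu_2)=i$, and $\omega=0$ on
$TK$ and on the other $\nu_j$. Since $\dim K\le d-2$, the field $v$ is
homotopic to $\nu_1$ relative to the boundary. By
Proposition~\ref{pr:slit}, moving $K$ by $f^{-1}$, we may assume that
$\omega(v)\notin(-\infty,0]$. The linear homotopy from $\nu_1$ to $v$ is
then nowhere tangent to $K$. It is induced by an isotopy of a tubular
neighborhood that fixes $K$.
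\end{proof}

The second is an embedded form of Po\'enaru's pleating; see
\cite[\S2.1]{Gro}.

\begin{corollary}\label{co:pleat}
Let $\Sigma\subset N$ be a two-sided embedded $(d-1)$-sphere. Suppose that
$v$ is nonzero on $\Sigma$ and homotopic along $\Sigma$ to a transverse
field. After an isotopy of $\Sigma$, there is a piecewise smooth graph
$\Sigma'$ over $\Sigma$, with corners along finitely many parallels, all
of whose closed smooth pieces are transverse to $v$.
\end{corollary}

\begin{proof}
Make $v$ positively transverse to $\Sigma$ on two polar discs. Since
$S^{d-1}$ is simply connected, the homotopy can be taken constant near
them. The rest of $\Sigma$ is an annulus with coordinates
$(\theta,t)\in S^{d-2}\times[0,1]$. Let $u$ be a normal coordinate and
$\omega=dt+i\,du$. By Proposition~\ref{pr:slit} we may assume that, on the
annulus, $\omega(v)$ is nonzero with argument $\vartheta\in(-\pi,\pi)$.

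Put $c=Ae^{i(\vartheta+\pi)/2}$, with $A>0$. Then $\operatorname{Im}c>0$,
and $c$ is nowhere parallel to $\omega(v)$. For large $A$, neither is
$1+c$ nor $1-c$. Let $\beta(t)$ be the distance from $t$ to $\ZZ$. For a
large integer $L$, replace the annulus by
\[
 (\theta,t)\longmapsto
 \bigl(\theta,\ t+L^{-1}\beta(Lt)\,c(\theta,t)\bigr)\in S^{d-2}\times\CC .
\]
This is a graph in the tubular neighborhood defined by the transverse
field $c$, and it has the same boundary as the annulus. Up to $O(1/L)$,
the tangent spaces of its smooth pieces are spanned by $TS^{d-2}$ and
$1\pm c$. So they are transverse to $v$.
\end{proof}

\section{Construction of ruled basins}\label{sec:basins}

\subsection{A Lorenz-like block in Euclidean space}

Let $\TT^m=\RR^m/(10\ZZ)^m$. We need the following classical form of the
immersion of a punctured torus.

\begin{lemma}\label{le:torus}
Let $P^+\subset\TT^m$ be the complement of an open round ball. There is an
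embedding $(\kappa,\zeta):\TT^m\to\RR^m\times\RR$ such that $\kappa$ is an
immersion on $P^+$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. For $m\ge2$, start with any embedding of $\TT^m$
as a hypersurface of $\RR^{m+1}$. The manifold $P^+$ has a handle
decomposition with indices at most $m-1$. Apply
Corollary~\ref{co:compress} to the cores in order of increasing index,
with $v$ the last coordinate field and $\nu_1$ transverse to the torus.
The torus becomes transverse to $v$ near a spine of $P^+$. An isotopy of
$\TT^m$ moves $P^+$ into that neighborhood.
\end{proof}

\begin{proposition}\label{pr:block}
For each $q\ge3$ there is a ruled basin $V\subset\RR^q$ with an
equilibrium, such that $E$ is spanned by the last coordinate field
$\partial_z$, and $V$ and $\partial V$ are connected.
\end{proposition}

\begin{proof}
Let $m=q-2$. As in the geometric Lorenz construction \cite{GW,BPV}, the
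orbits of a cross-section first pass by an equilibrium and are then led
back to the section.

\emph{Passing the equilibrium.} On $\TT^m$, let $\chi(|y|)$ equal $1$ for
$|y|\le3$, be positive for $|y|<4$, and vanish elsewhere. Let $b(|y|)$ be
nondecreasing, equal to $0$ for $|y|\le1$, and equal to $2$ outside the
ball $|y|<2$. On the slab $\TT^m\times[-1,1]\times[-1,1]$, with
coordinates $(y,x,z)$, put
\[
 X=2\chi\,y\cdot\partial_y-(x+b)\,\partial_x-3z\,\partial_z .
\]
Its only equilibrium $\sigma$ is the origin, which has type
\eqref{eq:lorenz}. The function $b$ does not decrease along orbits, so
$x+b$ stays positive once it is positive. Therefore every orbit starting
on $x=1$ with $y\ne0$ reaches $x=-1$ transversally. So does the unstable
manifold of $\sigma$, along a sphere $|y|=r_*$ with $r_*<4$.

Let $P=\TT^m\setminus\{|y|<r_*\}$. By rotational symmetry, the
$y$-component of the transition from $x=1$ to $x=-1$ is a diffeomorphism
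$\varrho:\TT^m\setminus\{0\}\to\operatorname{int}P$. Near $0$ it is the map
$y\mapsto(y/|y|,|y|^{1/2})$ followed by a diffeomorphism. Hence
$\|(D\varrho)^{-1}\|$ is bounded. Let $P^+$ be slightly larger than $P$,
and take $(\kappa,\zeta)$ from Lemma~\ref{le:torus}.

\emph{Embedding the slab.} Use coordinates $(\xi,u,z)$ on
$\RR^m\times\RR\times\RR$. Let $\nu$ be a field transverse to the torus
$(\kappa,\zeta)(\TT^m)\subset\RR^{m+1}$, equal to $\partial_u$ on $P^+$. For
$0<\mu\ll\epsilon\ll1$ put
\[
 j(y,x,z)=\bigl((\kappa(y),\zeta(y))-\epsilon(x+1)\nu(y),\ \
 \zeta(y)+\mu z\bigr).
\]
We use this formula on the slab, and also on its \emph{prolongation},
where $y\in P^+$ and $x\le-1$, until $u$ reaches a large value $u_1$.

The map $j$ is an immersion that sends $z$-lines to vertical lines. It is
injective on $z=0$. For two points of the prolongation, this is the
injectivity of $(\kappa,\zeta)$. If one of two points with the same image
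is in the slab, then their values of $(\kappa,\zeta)$ are
$O(\epsilon)$-close, and the tubular neighborhood theorem applies. So $j$
is an embedding for small $\mu$. Its image has the homotopy type of
$\TT^m$, so its complement is connected. The prolongation ends inside a
flat face $D\times\{u_1\}\times J$, where $D$ is a ball and $J$ is an
interval.

\emph{Returning to the section.} Let $A$ be a large multiple of an
orthogonal matrix. Map the flat face into the face $x=1$ of the slab by
\[
 \Psi(\xi,z)=\bigl(A\xi\bmod(10\ZZ)^m,\ \ \epsilon_1l(\xi)+\epsilon_2z\bigr).
\]
Here $l$ is a linear form that vanishes on none of the finitely many
nonzero vectors of $(D-D)\cap A^{-1}(10\ZZ)^m$, and
$0<\epsilon_2\ll\epsilon_1\ll1$. With these choices $\Psi$ is an embedding.

We realize $\Psi$ by an embedded tube $D\times J\times[0,1]$, with vertical
$J$-lines, lying outside the image of $j$ except at its ends. In a collar
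of each end, shrink the cross-section $D\times J$ by homotheties to a tiny
box. Join the two boxes by a thin tube around an embedded path that is
nowhere vertical. Such a path exists because the complement is connected
and $q\ge3$. The horizontal frames at the two ends can be matched if their
orientations agree, and we arrange this by choosing the sign of $\det A$.

Continue $X$ along the prolongation and the tube, and let
$E=\RR\partial_z$. At the junctions we interpolate in thin layers. This
preserves $E$ and changes the transitions by diffeomorphisms close to the
identity. Up to these changes, the return map to $x=1$ covers
$y\mapsto A\kappa(\varrho(y))$. For large $A$ it expands every horizontal
vector, modulo $E$, by a factor at least $2$. It contracts $E$ by a factor
at least $2$.

\emph{The basin.} Let $V_0$ be the closure of the union of the forward
orbits of the face $x=1$, and put $\Lambda=\bigcap_{t\ge0}\phi_t(V_0)$. The
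set $\Lambda$ lies in the interior of the region where $X$ is defined. An
orbit that starts near $\Lambda$ but outside $V_0$ either converges to
$\sigma$, or follows the unstable manifold of $\sigma$ until it enters
$V_0$ through $x=1$. So $\Lambda$ is asymptotically stable. A smooth
Lyapunov function \cite{Wil} provides a compact neighborhood $V$ of
$\Lambda$, with $X$ strictly inward on its boundary, whose attracting set
is $\Lambda$.

For an ergodic measure not concentrated at $\sigma$, almost every orbit
returns to $x=1$ with positive frequency. The estimates on the return map
then give (R2).

Finally, $V_0$ is homotopy equivalent to $\TT^m$ with the cylinder
$P\times[0,1]$ attached at both ends, and hence to a connected complex of
dimension $m=q-2$. By continuity of \v Cech cohomology, $V_0$, $\Lambda$
and $V$ have the same cohomology. So $V$ is connected and, by Alexander
duality, so is $\RR^q\setminus V$. Therefore $\partial V$ is connected.
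\end{proof}

We call this $V$, rescaled to fit in the interior of the unit disc $D^q$,
the \emph{block of dimension $q$}. The block of dimension $2$ is $D^2$ with
the field $-x\partial_x-3z\partial_z$. The block of dimension $1$ is $D^1$
with the field $-3z\partial_z$.

\subsection{Attaching a block}

\begin{lemma}\label{le:attach}
Let $W$ be a ruled basin of dimension $n$, with boundary field $v$. Let
$1\le k\le n-1$ and $q=n-k$, and let $V\subset D^q$ be the block of
dimension $q$. Let $\iota:S^{k-1}\times D^q\to\partial W$ be an embedding
that sends $\partial_z$ to a positive multiple of $v$. Then
$W\cup_\iota(D^k\times V)$, with its corners rounded, is a ruled basin.
\end{lemma}

\begin{proof}
Lift the $z$-lines of $\iota$ to integral curves of $E$, starting from
$z=0$. Slide $\partial W$ along the completed flow until it contains these
lifts. Now $E$ is tangent to the attaching region, and agrees there with
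$\RR\partial_z$.

On $D^k\times V$ take the field $2y\cdot\partial_y+X_V$, where $y\in D^k$ and
$X_V$ is the field of the block, together with the line field
$\RR\partial_z$. The flow enters through $D^k\times\partial V$ and leaves
through $S^{k-1}\times V$. Glue by flow collars. The vector fields match
smoothly, and so do the line fields, by invariance. The corners can be
rounded so that the field points inward.

The new equilibria are of the forms in (R1). Every other new ergodic
measure is supported in $\{0\}\times V$. Its exponents are those of the
block, together with $k$ exponents equal to $2$. So (R2) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Fix $n\ge4$. Let $\mathcal C$ be the class of compact connected
$n$-manifolds with connected boundary that admit a ruled basin structure
with at least one equilibrium. For handle theory we refer to \cite{Mil}.
We use the following consequence of it. A connected cobordism of
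dimension $q\ge3$ between nonempty connected manifolds is built from
handles of indices $1,\dots,q-1$. If these are attached in order of
increasing index, all the intermediate boundaries are connected.

\begin{proposition}\label{pr:handle}
Let $W\in\mathcal C$, and let $W'$ be obtained from $W$ by attaching a
handle of index $k$, where $1\le k\le n-1$. If $\partial W'$ is connected,
then $W'\in\mathcal C$.
\end{proposition}

This implies Theorem~\ref{thm:B}. Given $W$ as in the theorem, embed the
block of dimension $n$ in a ball in the interior of $W$. The block belongs
to $\mathcal C$ by Proposition~\ref{pr:block}. Its complement in $W$ is a
cobordism as above, and we attach its handles one at a time.

\begin{proof}[Proof of Proposition~\ref{pr:handle}]
We use descending induction on $k$. Write $N=\partial W$.

\emph{Index $n-1$.} The attaching sphere $\Sigma$ does not separate $N$,
because $\partial W'$ is connected. We may assume that it misses the zeros
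of $v$. The obstruction to deforming $v|_\Sigma$ into a positively
transverse field is an integer, a degree. The field $v$ has a zero, of
index $\pm1$, since $W$ has an equilibrium. Pushing a finger of $\Sigma$
across this zero changes the degree by $\pm1$, and the sign depends on the
side of $\Sigma$ from which the finger starts. As $N\setminus\Sigma$ is
connected, both sides are available, as often as we wish. So we can make
the degree zero.

By Corollary~\ref{co:pleat} we may replace $\Sigma$ by a pleated sphere.
Let $\Sigma_0,\dots,\Sigma_r$ be its pieces, which are transverse to $v$,
and let $S_i=\Sigma_{i-1}\cap\Sigma_i\cong S^{n-3}$ be its corners. Choose
disjoint tubular neighborhoods $S_i\times D^2$, with coordinates
$(\theta,x,z)$ in which $v$ is a positive multiple of $\partial_z$. By
transversality, each of the two pieces at $S_i$ is a graph
$z=\psi(\theta,x)$ over $x\ge0$ or over $x\le0$, with $\psi(\theta,0)=0$.
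Interpolating near $x=0$, we make each graph of the form $z=cx^3$, with
$c$ constant. If the two graphs lie over the same side, we choose the
constants in the same order as the graphs, so that they stay disjoint off
$S_i$. They remain graphs, hence transverse to $v$.

Attach $D^{n-2}\times D^2$ along each $S_i$, by Lemma~\ref{le:attach}. The
flow there is \eqref{eq:lorenz}, and the hypersurfaces
$\{z=cx^3,\ \pm x>0\}$ are invariant and transverse to $E$. Their orbits
therefore cap off the pieces $\Sigma_i$ to $r+1$ disjoint smooth spheres in
the new boundary, and these spheres are transverse to the new boundary
field. Attach $D^{n-1}\times D^1$ along each of them, again by
Lemma~\ref{le:attach}.

The handles just attached are those obtained by cutting the core of the
original handle into $r+1$ balls, along $r$ parallel discs bounded by the
$S_i$. The framings agree, because $v$ is transverse to the pieces. So the
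resulting ruled basin is diffeomorphic to $W'$.

\emph{Index $k\le n-2$.} Put $q=n-k\ge2$. Move the attaching sphere off the
zeros of $v$, and apply Corollary~\ref{co:compress} to make its framing
vector $\partial_z$ equal to $v$. Building the tubular neighborhood with
the flow of $v$, we obtain an attaching map $\iota$ as in
Lemma~\ref{le:attach}. If $q=2$, the block is the whole disc, and we are
done.

If $q\ge3$, choose $V=V_0\subset V_1\subset\dots\subset V_l=D^q$, where $V$ is
the block, each $V_{j+1}$ is obtained from $V_j$ by attaching a handle of
index $i_j\in\{1,\dots,q-1\}$, and each $\partial V_j$ is connected. Put
$W_j=W\cup_\iota(D^k\times V_j)$. Its boundary is
\[
 \bigl(N\setminus\iota(S^{k-1}\times\operatorname{int}V_j)\bigr)\cup
 (D^k\times\partial V_j).
\]
It is connected, since $D^q\setminus\operatorname{int}V_j$ and
$\partial V_j$ are connected and the attaching sphere has codimension $q$
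in $N$. By Lemma~\ref{le:attach}, $W_0\in\mathcal C$. Moreover $W_{j+1}$ is
obtained from $W_j$ by attaching a handle of index $k+i_j$, and
$k<k+i_j\le n-1$. By the induction hypothesis, $W'=W_l\in\mathcal C$.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}, and with it the proof of
Theorem~\ref{thm:A}.

\end{document}
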